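\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[DJKM algebras and the Jacobi identity]{DJKM algebras: the universal central extension from the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Date-Jimbo-Kashiwara-Miwa algebras, Krichever-Novikov algebras, universal central extension, cyclic cocycles}
\begin{abstract}
We give a short, self-contained proof of the theorem of Cox and Futorny describing the universal central extension of $\g\otimes\mathbb C[t,t^{-1},u\,|\,u^2=t^4-2ct^2+1]$. The Jacobi identity reduces to one three-term recursion, and solving it gives the center, the structure constants and the universal property together. Neither Kassel's theorem nor Bremner's basis theorem is assumed.
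\end{abstract}
\maketitle

\section{Introduction}

This note gives an elementary derivation of the universal central extension of the DJKM algebra
$$
\g\otimes R,\qquad R=\mathbb C[t,t^{-1},u\,|\,u^2=(t^2-a^2)(t^2-b^2)],
$$
where $\g$ is a finite dimensional complex simple Lie algebra, $ab\neq0$ and $a\neq\pm b$. This current algebra of Krichever-Novikov type goes back to the work of Date, Jimbo, Kashiwara and Miwa on the Landau-Lifshitz equation \cite{DJKM}. Its universal central extension was determined by Cox and Futorny \cite{CF}. Their answer has since led to non-classical orthogonal polynomials \cite{CFT} and to free field realizations \cite{CFM}.

The proof in \cite{CF} rests on two quoted theorems. That of Kassel \cite{K} (see also \cite{KL}) identifies the center with $\Omega^1_R/dR$, the K\"ahler differentials modulo exact forms. That of Bremner \cite[Theorem 3.4]{B1} supplies a basis of this space. One then finds a recursion among the differentials, reduces those of positive degree to the basis, and reaches the negative degrees through an automorphism of $R$. Cox's later treatment of hyperelliptic curves \cite{C} quotes the same two theorems. The work on superelliptic curves in \cite{S1,S2} likewise goes through Kassel's theorem and an extension of Bremner's.

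We work with the bracket directly. For a suitable splitting, the central terms of any central extension are given by one vector $\omega_0$ and one sequence $(\psi_n)_{n\in\mathbb Z}$. The Jacobi identity is then \emph{equivalent} to the recursion \eqref{rec} for $\psi_n$. Because this is an equivalence, no separate basis theorem is needed: the center is freely spanned by $\omega_0$ and the four initial values of the recursion. We never compute with differentials, and Bremner's basis for this ring comes out as a consequence. The only outside facts used are Schur's lemma and the basic properties of the Casimir element.

Several ingredients are not new. The recursion, its polynomial solutions and the use of its reflection symmetry are from \cite{CF}. Lemma~\ref{ext}, which we prove in full, is Kassel's theorem in elementary form. Reducing to invariant cocycles is a standard method (compare \cite[\S4.2]{PS} and \cite{ABG}), and the Casimir element is used as in the classical proof of Whitehead's lemmas. Schlichenmaier \cite{Sch} has also argued directly from the identity \eqref{cyc}, in classifying local cocycles on Krichever-Novikov function algebras.

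\section{Central extensions of current algebras}

Let $(\,,\,)$ be the Killing form of $\g$. By Schur's lemma every invariant bilinear form on $\g$ is a multiple of it. Let $C=\sum e_me^m\in U(\g)$ be the Casimir element, formed from dual bases for the Killing form. It commutes with $\g$ \cite[\S\S6.2, 22.1]{H}. On the adjoint module it is a scalar operator of trace $\dim\g$, hence the identity.

In this section $R$ is any commutative unital $\mathbb C$-algebra. A \emph{cyclic cocycle} with values in a vector space $Z$ is a skew-symmetric bilinear map $\la\,,\ra:R\times R\to Z$ for which
\begin{equation}\label{cyc}
J(f,g,h):=\la f,gh\ra+\la g,hf\ra+\la h,fg\ra=0 .
\end{equation}
By skew-symmetry, \eqref{cyc} can also be written as the Leibniz rule
\begin{equation}\label{leib}
\la f,gh\ra=\la fg,h\ra+\la fh,g\ra .
\end{equation}

\begin{lem}\label{ext}
Let $\la\,,\ra:R\times R\to Z$ be bilinear. The bracket
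\begin{equation}\label{br}
[x\otimes f,y\otimes g]=[x,y]\otimes fg+(x,y)\la f,g\ra,\qquad Z\text{ central},
\end{equation}
makes $(\g\otimes R)\oplus Z$ a Lie algebra if and only if $\la\,,\ra$ is a cyclic cocycle. Every central extension of $\g\otimes R$ has this form.
\end{lem}

\begin{proof}
The bracket is skew-symmetric exactly when $\la\,,\ra$ is. The trilinear form $(x,[y,z])$ is cyclically symmetric, so the Jacobi sum of $x\otimes f$, $y\otimes g$, $z\otimes h$ is $(x,[y,z])J(f,g,h)$. As this trilinear form is not zero, the first assertion follows.

Let $\pi:E\to\g\otimes R$ be a central extension with kernel $Z$. Let $x\in\g$ act on $E$ by bracketing with any preimage of $x\otimes1$. Then $C$ kills $Z$ and induces the identity on $E/Z=\g\otimes R$. Hence $C:E\to E$ factors through a $\g$-equivariant linear section $s:\g\otimes R\to E$ of $\pi$. For fixed $f,g\in R$, the expression
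$$
[s(x\otimes f),s(y\otimes g)]-s([x,y]\otimes fg)
$$
is therefore an invariant $Z$-valued bilinear form in $x,y$. So it equals $(x,y)\la f,g\ra$ for a unique $\la f,g\ra\in Z$, which is bilinear in $f,g$. Identifying $\g\otimes R$ with its image under $s$ gives \eqref{br}.
\end{proof}

Differentials enter only as names for central elements. By definition $\Omega_R^1/dR$ is spanned by bilinear symbols $\overline{f\,dg}$, subject to the Leibniz rule \eqref{leib} and to $\overline{1\,dg}=0$. Taking $f=1$ in \eqref{leib} shows that the second condition may be replaced by skew-symmetry. In other words, $\overline{f\,dg}$ is a \emph{universal} cyclic cocycle: every cyclic cocycle is its composite with a unique linear map.

\section{The recursion relation for Date-Jimbo-Kashiwara-Miwa algebras}

Rescaling $t$ by $\sqrt{ab}$ and $u$ by $ab$ brings the DJKM ring to the form
$$
R=\mathbb C[t,t^{-1},u\,|\,u^2=t^4-2ct^2+1],
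$$
with $c=(a^2+b^2)/(2ab)$. From now on $R$ denotes this ring, and $c$ may be any complex number. As in \cite{CF}, define polynomials $P_{l,k}=P_{l,k}(c)$, for $-4\le l\le-1$ and $k\ge-4$, by
\begin{equation}\label{poly}
\begin{aligned}
P_{l,k}&=\delta_{l,k}&&(k<0),\\
(k+3)P_{l,k}&=2ckP_{l,k-2}-(k-3)P_{l,k-4}&&(k\ge0).
\end{aligned}
\end{equation}
Their expressions in \cite{CF} through elliptic integrals ($l$ even) and Gegenbauer polynomials ($l$ odd) will not be needed.

\begin{lem}\label{sol}
Let $\omega_{-4},\dots,\omega_{-1}$ be any elements of a vector space. The system
\begin{equation}\label{rec}
(n+3)\psi_{n+2}-2cn\,\psi_n+(n-3)\psi_{n-2}=0\qquad(n\in\mathbb Z)
\end{equation}
has exactly one solution with $\psi_n=\omega_{n-2}$ for $-2\le n\le1$, namely
\begin{equation}\label{psi}
\psi_n=\begin{cases}
\omega_{n-2}&\text{for }n=1,0,-1,-2,\\
P_{-3,n-2}(c)(\omega_{-3}+c\omega_{-1})&\text{for odd }n\ge3,\\
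P_{-3,|n|-2}(c)(c\omega_{-3}+\omega_{-1})&\text{for odd }n\le-3,\\
P_{-4,|n|-2}(c)\omega_{-4}+P_{-2,|n|-2}(c)\omega_{-2}&\text{for even }n\neq0.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The equations with $n=0,1,\dots$ successively define $\psi_2,\psi_3,\dots$, and those with $n=-1,-2,\dots$ define $\psi_{-3},\psi_{-4},\dots$. Each equation is used once, so the solution exists and is unique.

The equation with $n=0$ says $\psi_2=\psi_{-2}$, and $(\psi_{-n})$ again satisfies \eqref{rec}. Thus $(\psi_{-n})$ is the solution with $\omega_{-3}$ and $\omega_{-1}$ exchanged, and it suffices to check \eqref{psi} for $n\ge2$. Comparing \eqref{rec} with \eqref{poly} gives $\psi_n=\sum_lP_{l,n-2}\,\omega_l$ in this range, where only $l\equiv n\pmod 2$ contributes. This settles the even case. For the odd case we need $P_{-1,k}=cP_{-3,k}$ for odd $k\geq1$. It holds for $k=1,3$, since $P_{-1,1}=c/2$, $P_{-3,1}=1/2$ and $P_{l,3}=cP_{l,1}$. By \eqref{poly} it then holds for all larger odd $k$.
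\end{proof}

\section{Main result}

We begin by listing all cyclic cocycles on $R$. Put $v=t^{-1}u$, so that the $t^i$ and $t^iv$ with $i\in\mathbb Z$ form a basis of $R$, and write
$$
v^2=t^2-2c+t^{-2}=\sum_rq_rt^r .
$$

\begin{prop}\label{coc}
Let $\omega_0$ and $\psi_n$, $n\in\mathbb Z$, be elements of a vector space $Z$. The skew-symmetric bilinear map defined by
\begin{equation}\label{form}
\la t^i,t^j\ra=j\delta_{i+j,0}\,\omega_0,\quad
\la t^iv,t^jv\ra=\frac{j-i}2\,q_{-i-j}\,\omega_0,\quad
\la t^iv,t^j\ra=j\psi_{i+j}
\end{equation}
is a cyclic cocycle if and only if $(\psi_n)$ satisfies \eqref{rec}. Every cyclic cocycle on $R$ has this form, with $\omega_0=\la t^{-1},t\ra$ and $\psi_n=\la t^{n-1}v,t\ra$.
\end{prop}

\begin{proof}
Since $J$ is symmetric in its arguments, there are four kinds of triples of basis elements to consider. With $n=i+j+k$, formulas \eqref{form} give
\begin{align*}
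J(t^i,t^j,t^k)&=2n\,\delta_{n,0}\,\omega_0=0,\\
J(t^iv,t^j,t^k)&=\bigl((j+k)-j-k\bigr)\psi_n=0,\\
J(t^iv,t^jv,t^k)&=\Bigl(\frac{j+k-i}2+\frac{k+i-j}2-k\Bigr)q_{-n}\,\omega_0=0,\\
J(t^iv,t^jv,t^kv)&=\sum_r(2n+3r)q_r\psi_{n+r}.
\end{align*}
The last line is the cyclic sum of $\la t^iv,t^{j+k}v^2\ra=\sum_r(j+k+r)q_r\psi_{n+r}$. It equals twice the left side of \eqref{rec}, which proves the first assertion.

Now let $\la\,,\ra$ be any cyclic cocycle, and define $\omega_0$ and $\psi_n$ as stated. For $f\in R$, the rule \eqref{leib} shows that $j\mapsto\la ft^{-j},t^j\ra$ is additive on $\mathbb Z$. Hence
$$
\la ft^{-j},t^j\ra=j\la ft^{-1},t\ra .
$$
Taking $f=t^{i+j}v$ gives the third formula of \eqref{form}. Taking $f=t^n$ with $n=i+j$ gives $\la t^i,t^j\ra=j\la t^{n-1},t\ra$. Here $n\la t^{n-1},t\ra=\la t^i,t^j\ra+\la t^j,t^i\ra=0$, so the first formula follows. Finally, by \eqref{leib} and the first formula,
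$$
\la t^iv,t^jv\ra=\la t^iv^2,t^j\ra+\la t^{i+j}v,v\ra=jq_{-i-j}\,\omega_0+\la t^{i+j}v,v\ra .
$$
Exchanging $i$ and $j$ and subtracting gives the second formula.
\end{proof}

\begin{thm}[Cox and Futorny \cite{CF}]\label{main}
The classes $\omega_0=\overline{t^{-1}\,dt}$ and $\omega_{-k}=\overline{t^{-k}u\,dt}$, $1\le k\le4$, form a basis of $\Omega^1_R/dR$. Let $\psi_{ij}(c)=\psi_{i+j}$ be given by \eqref{psi}. Then the DJKM algebra $\g\otimes R$ has as its universal central extension the $\mathbb Z_2$-graded Lie algebra $\widehat\g=\widehat\g^0\oplus\widehat\g^1$, where
$$
\widehat\g^0=\bigl(\g\otimes\mathbb C[t,t^{-1}]\bigr)\oplus\mathbb C\omega_0,\qquad
\widehat\g^1=\bigl(\g\otimes\mathbb C[t,t^{-1}]u\bigr)\oplus\bigoplus_{k=1}^4\mathbb C\omega_{-k},
$$
the $\omega$'s are central, and
\begin{align*}
[x\otimes t^i,y\otimes t^j]&=[x,y]\otimes t^{i+j}+j\delta_{i+j,0}(x,y)\omega_0,\\
[x\otimes t^{i-1}u,y\otimes t^{j-1}u]&=[x,y]\otimes(t^{i+j+2}-2ct^{i+j}+t^{i+j-2})\\
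&\quad+\bigl((j+1)\delta_{i+j,-2}-2cj\delta_{i+j,0}+(j-1)\delta_{i+j,2}\bigr)(x,y)\omega_0,\\
[x\otimes t^{i-1}u,y\otimes t^j]&=[x,y]\otimes t^{i+j-1}u+j(x,y)\psi_{ij}(c).
\end{align*}
\end{thm}

\begin{proof}
At first regard $\omega_0,\omega_{-1},\dots,\omega_{-4}$ as the basis of an abstract vector space $W$. By Lemma~\ref{sol} and Proposition~\ref{coc}, formulas \eqref{psi} and \eqref{form} define a cyclic cocycle $\la\,,\ra$ with values in $W$. By the same two results, every cyclic cocycle is given by these formulas for a unique choice of five vectors in its target. So $\la\,,\ra$ is universal, and $\la f,g\ra\mapsto\overline{f\,dg}$ defines an isomorphism $W\to\Omega_R^1/dR$. It sends $\omega_0=\la t^{-1},t\ra$ and $\omega_{-k}=\psi_{2-k}=\la t^{-k}u,t\ra$ to the stated classes.

By Lemma~\ref{ext}, $\widehat\g=(\g\otimes R)\oplus W$ is a Lie algebra under \eqref{br}. This bracket is the displayed one, because $t^iv=t^{i-1}u$ and $(j-i)/2$ equals $j+1$, $j$, $j-1$ when $i+j=-2$, $0$, $2$ respectively. It visibly respects the grading.

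Let $E$ be any central extension of $\g\otimes R$, with kernel $Z$. By Lemma~\ref{ext} it is given by a cyclic cocycle, and this cocycle is $\lambda\circ\la\,,\ra$ for a linear map $\lambda:W\to Z$. Then $\mathrm{id}\oplus\lambda:\widehat\g\to E$ is a homomorphism over $\g\otimes R$. Any two such homomorphisms differ by a map into $Z$, so they agree on $[\widehat\g,\widehat\g]$. But $[\widehat\g,\widehat\g]=\widehat\g$, since $\g\otimes R$ is perfect and the brackets $[x\otimes f,x\otimes g]=(x,x)\la f,g\ra$ span $W$. Thus $\widehat\g$ is universal.
\end{proof}

Formula \eqref{psi} corrects two misprinted indices in the statement in the arXiv version of \cite{CF}. The first case is printed there with $\omega_{i+j}$ for $\omega_{i+j-2}$, as already amended in \cite{CFT}. The third case is printed without the absolute value, which does appear in the proof in \cite{CF}.

The proof of Proposition~\ref{coc} is valid for any Laurent polynomial $v^2=\sum_rq_rt^r$, once \eqref{rec} is replaced by $\sum_r(2n+3r)q_r\psi_{n+r}=0$. It therefore also applies to Bremner's elliptic and four point algebras \cite{B1,B2} and to the hyperelliptic algebras of \cite{C}.

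\end{document}
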